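\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Dynamic Mode Decomposition and Sparse Measurements of Power System
Disturbances: Optimal Sensor Counts Independent of Network Size}
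\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many voltage sensors are needed, in the worst case, to
reconstruct and classify disturbances in a power grid. For every reciprocal
network with a diagonally dominant admittance matrix, one sweep from the
electrically weakest bus to the strongest selects at most $p$ sensors from
which a linear estimator recovers every voltage trajectory with
root-mean-square error at most $D/\sqrt{p+1}$. Here $D$ is the
impedance-weighted sum of the disturbance currents. The bound is exact: no
placement and no estimator can guarantee less. It requires no incoherence, and
it removes a logarithm of the number of buses that is unavoidable in general
compressive sensing. It follows that $4D^2/\gamma^2$ sensors classify every
disturbance of margin $\gamma$ against any library of dynamic modes, which is
optimal within a factor of about four. For wide-area oscillations, where $D$ is
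large, we give a second estimator that pays only for the peak amplitude of the
part explained by the library. Its error is also independent of the size of
the network.
\end{abstract}

\maketitle

\section{Introduction}

Phasor measurement units (PMUs) are installed at only a fraction of the buses
of a power grid, yet operators need the voltage everywhere during and after a
fault. Ramos and Kutz~\cite{ramos} asked which buses, and how few, must be
monitored for this purpose. They built a library of disturbance regimes with
the {\em dynamic mode decomposition} (DMD), ranked the buses by their Euclidean
norm in the library, and identified the active regime by compressive sensing.
On a 68-bus system with 16 simulated faults they reported accuracies of 77\%
with 15 sensors and 88\% with 20, and used the identified regime to reconstruct
the voltage profile. Their study is empirical. It leaves open what can be
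guaranteed, how the sensor count grows with the grid, and what happens when a
fault is absent from the library.

Several lines of work bear on these questions. Pivoted QR gives effective
placements for one low-rank basis~\cite{manohar}. Time windows improve
classification from DMD libraries~\cite{kramer}, and recent papers give
conditions under which time histories can replace sensors~\cite{abaei,reza}.
In power engineering, faults have been located as sparse current
injections~\cite{feng,rozenberg}, and the resolution of a PMU placement has
been studied through Kullback--Leibler divergences~\cite{jamei}. Where these
works give guarantees, they depend on conditioning, coherence or separation
properties of the particular system. Guarantees free of such properties come
from the sampling theory of bounded dictionaries~\cite{brugiapaglia}; see
also~\cite{dai,burstein}. They cost a logarithm of the dictionary size and need
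nonlinear decoders. Finally, greedy vertex selection for inverse graph
Laplacians is known to be nearly optimal for the trace of the
residual~\cite{mahalanabis,fornace,fornace2}. This is the work closest to ours
in technique, but it controls an average error and not the worst fault.

In this paper we show that Kirchhoff's laws can take the place of incoherence.
For diagonally dominant networks we find the exact worst-case reconstruction
error with $p$ sensors, $D/\sqrt{p+1}$, and attain it with a deterministic
placement and a linear estimator. One placement serves all fault locations and
all waveforms. We then determine, within a constant factor, the number of
sensors needed for classification, and we extend the reconstruction guarantee
to DMD libraries perturbed by disturbances never seen in training. None of the
bounds depends on the number of buses.

The paper is organized as follows. Section II reviews DMD and compressive
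sensing. Section III describes the network model. Section IV presents the
sensor placement and proves the reconstruction and classification results.
Section V discusses their scope.

\section{Background and DMD Algorithm}

A window of $m\ge1$ snapshots at $n$ buses is a matrix
$\bX\in\mathbb{C}^{n\times m}$. We write $|\bX_i|$ for the root-mean-square
(RMS) value of its $i$th row. The buses carry weights $\mu_i\ge0$ with
$\sum_i\mu_i=1$, for instance $\mu_i=1/n$ or the share of load served. Errors
are measured by
\begin{equation}
\|\bX\|_1=\sum_i\mu_i|\bX_i|,\qquad
\|\bX\|_2=\Big(\sum_i\mu_i|\bX_i|^2\Big)^{1/2},\qquad
\|\bX\|_\infty=\max_i|\bX_i| .
\end{equation}
The same notation is used for vectors, which correspond to $m=1$.

\subsection{Dynamic Mode Decomposition}

DMD fits a linear map between consecutive snapshots and keeps its leading
eigenvectors $\bm\phi_j$ and eigenvalues $\lambda_j$~\cite{schmid,tu}. The
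state after $t$ steps is modeled as $\sum_j b_j\lambda_j^t\bm\phi_j$. Repeating
the fit for each training disturbance produces a library~\cite{brunton,ramos}.
We use its time-augmented form.

\head{Definition: DMD Library}(after Kramer {\em et al.}~\cite{kramer}):
{\em A library of $K$ regimes of rank $r$ is a family of subspaces
\begin{equation}
\cU_\ell={\rm span}\big\{\bm\phi_{\ell j}\,
(1,\lambda_{\ell j},\dots,\lambda_{\ell j}^{m-1}):\ j\le r_\ell\big\}
\subset\mathbb{C}^{n\times m},\qquad r_\ell\le r,\quad \ell=1,\dots,K .
\end{equation}}%
We assume nothing about the modes or eigenvalues. In particular, the modes may
be concentrated near the fault, as observed in Ref.~\cite{ramos}.

\subsection{Compressive Sensing and Sparse Sensors}

Sensors on a set $S$ of buses return rows $\tilde\bX_i$ with
\begin{equation}
|\tilde\bX_i-\bX_i|\le\sigma,\qquad i\in S .
\label{eq:noise}
\end{equation}
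The noise is otherwise arbitrary. Compressive sensing recovers an $s$-sparse
signal from order $s\log(n/s)$ measurements that are incoherent with the
basis. Point sensors and localized modes need not satisfy this condition.

If only the signal is wanted, and not its coefficients, incoherence can be
dropped. Theorem 1.1 of Brugiapaglia {\em et al.}~\cite{brugiapaglia} implies
that a combination of $n$ vectors with entries bounded by one, whose
coefficients have $\ell_1$ norm $D$, is determined by $p$ random point samples
up to an RMS error of order
\begin{equation}
D\,\big(\log n\,\log^2p\,/\,p\big)^{1/2} .
\label{eq:known}
\end{equation}
For general dictionaries the dependence on $n$ cannot be removed. Garnaev and
Gluskin~\cite{garnaev} proved that the common kernel of any $p<d$ linear
functionals on $\mathbb{R}^d$ contains a vector of unit $\ell_1$ norm whose
Euclidean norm is at least
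\begin{equation}
c\,\min\Big\{1,\sqrt{\ln(ed/p)/p}\Big\},
\label{eq:gg}
\end{equation}
where $c>0$ is an absolute constant.

\subsection{Combining Methodologies}

The voltage profiles of a grid do not form a general dictionary, because they
obey a maximum principle. We use it to pass below the barrier~\eqref{eq:gg}.
We also reverse the order of operations in Ref.~\cite{ramos}. The full window
is reconstructed first, with a certified error, and the regime is read from the
reconstruction. The reconstruction guarantee then holds even when the regime is
ambiguous or missing from the library.

\section{Power Systems Model}

Transient stability models couple the differential equations of the machines
to an algebraic network equation~\cite{kundur}. If $\bX$ holds the deviations
of the voltage phasors from their pre-fault values, this equation is
\begin{equation}
\bY\bX=\bJ .
\end{equation}
The admittance matrix $\bY$ includes the Norton admittances of the machines and
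the constant-impedance loads. The matrix $\bJ$ collects the fault currents, the
changes in machine and nonlinear load currents, and the equivalent currents of
tripped lines. We place no restriction on how $\bJ$ evolves, so the machine
dynamics are not linearized.

\head{Definition: Dominant Network.}
{\em Let $\bB$ be the real matrix with $B_{ii}=|Y_{ii}|$ and
$B_{ij}=-|Y_{ij}|$ for $i\ne j$. The network is dominant if $\bB$ is symmetric
and nonsingular and $\bB\one\ge0$. With $\bZ=\bB^{-1}$ and $z_k=Z_{kk}$, the
depth of a disturbance is the norm
\begin{equation}
D(\bX)=\sum_k z_k\,|(\bY\bX)_k| .
\end{equation}}%

A connected network is dominant if its lines have a common impedance angle
$\theta$ and its shunt admittances satisfy
${\rm Re}(e^{{\rm i}\theta}y_k)\ge0$, strictly at some bus. This includes
lossless lines with machines and resistive or inductive loads. Line charging,
tap changers and unequal $R/X$ ratios are covered whenever $\bB$ remains
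symmetric positive definite. In that case $v=\bB^{-1}\one$ is positive, and the
change of per-unit base $\bY\mapsto{\rm diag}(v)\bY{\rm diag}(v)$ gives a
dominant network for the voltages $\bX_k/v_k$.

In a purely inductive network $z_k$ is the Th\'evenin reactance of bus $k$, and
the depth of a single fault current is the voltage sag at the faulted bus. We
therefore call a bus {\em weak} when $z_k$ is large.

For a set $S$ of buses, delete the rows and columns of $\bB$ indexed by $S$,
invert what remains, and pad the result with zeros to obtain an $n\times n$
matrix $\bG^S$. Define $\bGam^S$ from $\bY$ in the same way, and set
\begin{equation}
\bP^S=\bI-\bG^S\bB,\qquad \bH^S=\bI-\bGam^S\bY .
\label{eq:PH}
\end{equation}
The following facts are classical~\cite{berman,dorfler}. All matrix
inequalities and absolute values in this paper are entrywise.

\head{Lemma 1.}{\em In a dominant network these matrices exist, and:

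(a) $0\le\bG^{S'}\le\bG^S$ for $S\subset S'$, and $|\bGam^S|\le\bG^S$.

(b) The columns of $\bP^S$ outside $S$ vanish, $\bP^S\one\le\one$, and
$|\bH^S|\le\bP^S$. In particular $\bP^S\ge0$.

(c) $G^S_{ik}\le z_k$ for all $i,k$.

(d) $G^{S\cup\{k\}}_{ab}=G^S_{ab}-G^S_{ak}G^S_{bk}/G^S_{kk}$ for $k\notin S$.}

\pf The matrix $\bB$ is symmetric, diagonally dominant and nonsingular, hence
positive definite. Write $\bB=\bB_0-\bN$ with $\bB_0$ its diagonal part. By
the Perron--Frobenius theorem $\bB_0^{-1}\bN$ has spectral radius below one, so
$\bZ=\sum_{t\ge0}(\bB_0^{-1}\bN)^t\bB_0^{-1}$ is a sum of nonnegative weights
over paths. The matrix $\bG^S$ is the same sum over paths avoiding $S$, and it
dominates the corresponding series for $\bGam^S$ term by term. This gives (a).
The rows of $\bP^S$ and $\bH^S$ in $S$ are rows of $\bI$. For $i\notin S$,
their $(i,j)$ entries are zero if $j\notin S$, and are $(\bG^S\bN)_{ij}$ and
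$-(\bGam^S\bY)_{ij}$ respectively if $j\in S$. Together with
$\bP^S\one=\one-\bG^S\bB\one$, this gives (b). Since
$\bZ=\bP^{\{k\}}\bZ+\bG^{\{k\}}$, we have $Z_{ik}=P^{\{k\}}_{ik}z_k\le z_k$,
and (c) follows from (a). Part (d) is the Schur complement formula. \done

Our lower bounds use the {\em feeder network} $\bY=-{\rm i}\bI$, in which each
bus is tied to an infinite bus by a unit reactance, with uniform weights.

\section{Power Systems Network Monitoring}

Monitoring proceeds in two stages. Offline, sensors are placed so that no fault
can have a large unexplained effect. Online, the measurements are extended to
the whole grid and compared with the library.

\subsection{Residual Signatures}

Our first estimator holds the monitored buses at their measured values and
solves the network equation with zero injection elsewhere:
\begin{equation}
\hat\bX=\bH^S\tilde\bX .
\label{eq:est}
\end{equation}
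This is the familiar harmonic extension~\cite{zhu}. By Lemma 1(b) it uses only
the rows in $S$. Define the {\em residual signature} of bus $k$ and its
worst-case size by
\begin{equation}
g^S_k(i)=G^S_{ik}/z_k\in[0,1],\qquad
e_q(S)=\max_k\|g_k^S\|_q\quad(q=1,2).
\end{equation}
By Eq.~\eqref{eq:PH}, $\bX-\bH^S\bX=\bGam^S\bY\bX$, so Lemma 1(a) gives
\begin{equation}
|(\bX-\bH^S\bX)_i|\le\sum_k g_k^S(i)\,z_k|(\bY\bX)_k| .
\label{eq:pointwise}
\end{equation}
By Lemma 1(b), the noise changes each row of the estimate by at most $\sigma$.
Hence
\begin{equation}
\|\bX-\hat\bX\|_q\le e_q(S)\,D(\bX)+\sigma .
\label{eq:cert}
\end{equation}
The number $e_q(S)$ is a computable certificate for any placement. It remains
to make it small.

\subsection{Sparse Sensor Placement}

\head{Definition: Weakest-First Sweep.}
{\em Given an initial set $S=S_0$, an exponent $q$ and a threshold
$\varepsilon$, visit the buses in order of nonincreasing $z_k$. Add bus $k$ to
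the current set $S$ if $\|g^S_k\|_q>\varepsilon$.}
\medskip

Residual signatures decrease as sensors are added, and $g_k^S=0$ for $k\in S$.
The sweep therefore ends with $e_q(S)\le\varepsilon$. Each addition is the
Cholesky update in Lemma 1(d), so placing $p$ sensors takes $O(pn^2)$
operations once $\bZ$ is known.

For $q=2$ the test resembles the nuclear score of Fornace and
Lindsey~\cite{fornace}. The usual analysis, which tracks the decrease of
$\sum_i\mu_iG^S_{ii}$, bounds the number of sensors by
$\varepsilon^{-2}\sum_i\mu_iz_i/\min_kz_k$. This can be arbitrarily larger than
$\varepsilon^{-2}$. The new ingredient is the order of the visits, which
combines with the maximum principle to give the following inequalities.

\head{Lemma 2.}{\em Suppose a sweep adds the buses $k_1,\dots,k_M$ in this
order. Let $S_j=S_0\cup\{k_1,\dots,k_j\}$ and $f_j=g_{k_j}^{S_{j-1}}$. Then
\begin{equation}
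\sum_{j=1}^M f_j(i)^2\le1\ \ \mbox{for every bus $i$},\qquad
\sum_{j=1}^M\|f_j\|_1^2\le e_1(S_0).
\label{eq:packing}
\end{equation}}%

\pf Let $\bQ=\sum_jf_jf_j^{T}$. We first show that
\begin{equation}
Q_{ab}\le g_b^{S_0}(a)\qquad\mbox{for every bus $a$ and every $b\in S_M$.}
\label{eq:Qab}
\end{equation}
Both sides vanish if $b\in S_0$, so let $b=k_l$. For $j>l$ we have
$b\in S_{j-1}$ and $f_j(b)=0$. For $j\le l$ the order of the sweep gives
$z_{k_j}\ge z_b$, and Lemma 1(c) gives $z_{k_j}\ge G^{S_{j-1}}_{k_jk_j}$.
By Lemma 1(d),
\begin{equation}
f_j(a)f_j(b)=\frac{G^{S_{j-1}}_{ak_j}G^{S_{j-1}}_{bk_j}}{z_{k_j}^2}
\le\frac{G^{S_{j-1}}_{ak_j}G^{S_{j-1}}_{bk_j}}{z_b\,G^{S_{j-1}}_{k_jk_j}}
=\frac{G^{S_{j-1}}_{ab}-G^{S_j}_{ab}}{z_b}.
\end{equation}
The sum over $j\le l$ telescopes to $G^{S_0}_{ab}/z_b$, which proves
Eq.~\eqref{eq:Qab}.

Next, $\bB f_j$ vanishes outside $S_j\subset S_M$. Thus $\bG^{S_M}\bB f_j=0$,
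which means $f_j=\bP f_j$ with $\bP=\bP^{S_M}$. For all buses $a$ and $i$,
\begin{equation}
Q_{ai}=\sum_{b\in S_M}P_{ib}\,Q_{ab}\le\sum_{b\in S_M}P_{ib}\,g_b^{S_0}(a).
\end{equation}
The rows of $\bP$ sum to at most one. Taking $a=i$ and using $g_b^{S_0}\le1$
gives the first inequality. Multiplying by $\mu_a\mu_i$ and summing over $a$
and $i$ gives the second. \done

\head{Theorem 1: Exact Worst-Case Error.}
{\em Consider any dominant network, any weights and any $p\ge1$.

(a) The sweep with $S_0=\emptyset$, $q=2$ and $\varepsilon=(p+1)^{-1/2}$
selects at most $p$ sensors. For every $\bX$ and all data satisfying
Eq.~\eqref{eq:noise}, the estimator~\eqref{eq:est} obeys
\begin{equation}
\|\bX-\hat\bX\|_2\le\frac{D(\bX)}{\sqrt{p+1}}+\sigma .
\label{eq:main}
\end{equation}

(b) At most $\log_2p$ sweeps with $q=1$ select at most $p$ sensors with
$e_1(S)\le4/p$, so that $\|\bX-\hat\bX\|_1\le4D(\bX)/p+\sigma$.

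(c) On the feeder network with $p+1$ buses, for any $p$ sensors and any
estimator, linear or not, some noise-free disturbance of depth $D$ has RMS error
at least $D/\sqrt{p+1}$. The corresponding lower bound for $\|\cdot\|_1$ is
$D/(p+1)$.}

\pf (a) If $M\ge1$ sensors are added, Lemma 2 gives
$M/(p+1)<\sum_j\|f_j\|_2^2\le1$. Thus $M\le p$, and Eq.~\eqref{eq:cert}
applies.

(b) Let $\varepsilon=4/p$. If $p\le4$ the empty set suffices. Otherwise let
$L=\lceil\log_2(1/\varepsilon)\rceil$ and run sweeps with thresholds
$\tau=2^{L-1}\varepsilon,\dots,2\varepsilon,\varepsilon$, each starting from the
output of the previous one. Before the sweep with threshold $\tau$ we have
$e_1\le2\tau$. For the first sweep this holds because $e_1(\emptyset)\le1$. By
Lemma 2 the sweep adds at most $2\tau/\tau^2=2/\tau$ sensors. The total is at
most $(2/\varepsilon)(1+\frac12+\frac14+\cdots)=p$.

(c) Some bus is unmonitored. Let $\bX$ equal $D$ at that bus at all times and
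zero elsewhere. Both $\bX$ and $-\bX$ have depth $D$ and produce zero data. Any
estimate is at distance at least $\|\bX\|_q=D(p+1)^{-1/q}$ from one of them.
\done

The order of the sweep is essential. Take a radial chain in which bus $k$ is
joined to bus $k+1$ by a reactance $2^{n-k}$, with bus $n+1$ an infinite bus,
and put all the weight on bus 1. If buses $k+1,\dots,n$ are monitored, then
$g_k^S(1)=2^{n-k}/(2^{n-k+1}-1)>\frac12$. For $\varepsilon\le\frac12$ a
strongest-first sweep installs all $n$ sensors, while the weakest-first sweep
installs one.

Equation~\eqref{eq:main} removes all the logarithms in Eq.~\eqref{eq:known}.
It cannot be derived from boundedness and positive definiteness alone. To see
this, let $\mathbf{T}$ be a $d\times d$ Hadamard matrix and consider
\begin{equation}
\bZ=\begin{bmatrix}2d\,\bI&\mathbf{T}\\ \mathbf{T}^T&\bI\end{bmatrix},
\end{equation}
with uniform weights on the first block. This matrix is positive definite and
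satisfies $|Z_{ik}|\le Z_{kk}$. For a real vector $J$ supported on the second
block, $\sum_kZ_{kk}|J_k|$ is the $\ell_1$ norm of $J$ and $\|\bZ J\|_2$ is its
Euclidean norm. At unit depth, every estimator from $p<d$ sensors therefore
incurs the error~\eqref{eq:gg}. Every linear estimator incurs at least
$\sqrt{1-p/d}$, since a matrix of rank $p$ has squared Frobenius distance at
least $d-p$ from the identity. As $\bZ$ is the reactance matrix of a network of
inductors and capacitors, the example also shows that dominance cannot simply
be dropped.

When injections nearly cancel, as for a tripped line, the depth can greatly
exceed the peak deviation $\|\bX\|_\infty$. For this case we give a reduction
to committee selection. Charikar {\em et al.}~\cite[Theorem 2]{charikar},
improving on Jiang, Munagala and Wang~\cite{jiang}, proved the following. In
every election with ranked ballots there is a committee of $p$ candidates such
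that each outside candidate is preferred to the whole committee by less than a
fraction $9.8217/p$ of the voters.

\head{Proposition 1.}{\em Every dominant network has a set $S$ of at most $p$
sensors such that, for every $s$ and every $\bX$ with injections at no more
than $s$ buses,
\begin{equation}
\|\bX-\hat\bX\|_2\le\|\bX\|_\infty\sqrt{40s/p}+\sigma .
\end{equation}
No method guarantees less than $\|\bX\|_\infty\sqrt{s/(p+s)}$ on all dominant
networks.}

\pf Assume $p<n$. Start a random walk from a bus drawn from $\mu$. Let it move
from $i$ to $j$ with probability $N_{ij}/B_{ii}$ and stop with the remaining
probability. By the path expansion in Lemma 1, $P^T_{ik}$ is the probability
that the walk from $i$ first enters the set $T$ at $k$. Let each walk rank the
buses by time of first visit, with unvisited buses last in a fixed order. There
are finitely many rankings and committees, so the cited theorem extends to real
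ballot frequencies by rational approximation. It gives a set $S$ such that each
$k\notin S$ is visited before $S$ with probability at most $10/p$.

Let $F$ be the set of injection buses and $\bE=\bX-\bH^S\bX$. Then $\bE$
vanishes on $S$, $\|\bE\|_\infty\le2\|\bX\|_\infty$, and $\bY\bE$ vanishes
outside $S\cup F$. Thus $\bE=\bH^{S\cup F}\bE$ and
$|\bE_i|\le2\|\bX\|_\infty\pi_i$, where
$\pi_i=\sum_{k\in F\setminus S}P^{S\cup F}_{ik}\le1$. The upper bound follows
from $\sum_i\mu_i\pi_i^2\le\sum_i\mu_i\pi_i\le10s/p$. For the lower bound, use
$p+s$ feeders and argue as in Theorem 1(c) with $s$ unmonitored buses. \done

At a fixed accuracy, $s$ simultaneous injections thus require order $s$ point
sensors, with no factor $\log(n/s)$. The proposition recovers the voltage
profile. It does not claim to recover the individual currents.

\subsection{Classification and Forecasting}

Let $d_\ell(\bX)=\min_{\bU\in\cU_\ell}\|\bX-\bU\|_2$. With a sensor at every
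bus, one would select the regime that minimizes $d_\ell(\bX)$. We say that
$\bX$ belongs to regime $\ell_*$ with {\em margin} $\gamma$ if
$d_\ell(\bX)\ge d_{\ell_*}(\bX)+\gamma$ for all $\ell\ne\ell_*$. This does not
require $\bX$ to lie in the library. The sparse classifier minimizes
$d_\ell(\hat\bX)$.

\head{Theorem 2: Sensors for Classification.}
{\em Let $\gamma>2\sigma$. In every dominant network, one sweep places at most
\begin{equation}
4D^2/(\gamma-2\sigma)^2
\end{equation}
sensors with which the sparse classifier is correct, for every library, on every
disturbance of depth at most $D$ and margin $\gamma$. Conversely, if
$D^2/\gamma^2\ge2$, there are a dominant network and a library for which no
classifier achieves this with $\lfloor D^2/\gamma^2\rfloor-2$ sensors, even
without noise.}

\pf Take $p=\lfloor4D^2/(\gamma-2\sigma)^2\rfloor$ in Theorem 1(a), which
holds trivially for $p=0$. The reconstruction error is at most
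$\rho=D/\sqrt{p+1}+\sigma<\gamma/2$. Each $d_\ell$ is 1-Lipschitz, so
$d_\ell(\hat\bX)-d_{\ell_*}(\hat\bX)\ge\gamma-2\rho>0$ for $\ell\ne\ell_*$.

For the converse take $n=\lfloor D^2/\gamma^2\rfloor$ feeders, and let regime
$\ell$ consist of the constant deviations at bus $\ell$ alone. Such a deviation
of depth $D$ has margin $D/\sqrt n\ge\gamma$. Two buses are unmonitored, and
their regimes produce the same data. \done

The count depends on neither $K$ nor $r$, and the library can be retrained
without moving a sensor. Forecasts inherit the guarantee. Fitting the amplitudes
of regime $\ell_*$ by minimum-norm least squares and advancing them to time $t$
is a linear map $\mathbf{F}_t$. Under the hypotheses of Theorem 2, the forecast
from the sparse sensors differs from the fully instrumented forecast by at most
$\rho$ times the operator norm of $\mathbf{F}_t$.

\subsection{Full State Reconstruction with a Library}

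An inter-area oscillation changes the currents of many machines, so its depth
may be large although its amplitude is small. DMD is designed to compress such
motions. We now arrange that only the part of a disturbance missed by the
library is charged by its depth.

Fix $p\ge5$ and $0<\delta<1$. Let $S_0$ be the set from Theorem 1(b). Draw
buses $i_1,\dots,i_p$ independently from $\mu$, and monitor
$S=S_0\cup\{i_1,\dots,i_p\}$. This uses at most $2p$ sensors. Put
\begin{equation}
\alpha=\sqrt{\frac{\ln(p/\delta)}{p}},\qquad
\beta=\sqrt{\frac{r\ln p+\ln(K/\delta)}{p}} .
\end{equation}
The estimate is now $\hat\bX=\hat\bU+\hat\bW$, where $(\hat\bU,\hat\bW)$ solves
\begin{equation}
\min_{\ell,\ \bU\in\cU_\ell,\ \bW}\ \alpha D(\bW)+\beta\|\bU\|_\infty
\quad\mbox{such that}\quad
|\tilde\bX_i-\bU_i-\bW_i|\le\sigma\ \ (i\in S).
\label{eq:socp}
\end{equation}
This requires one second-order cone program for each regime. Below, $C$ denotes
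absolute constants.

\head{Theorem 3: Library with Unmodeled Disturbances.}
{\em Fix a dominant network, weights, and a library of $K$ regimes of rank $r$.
With probability at least $1-\delta$ over the placement, the following holds
simultaneously for all $\bX$ and all data satisfying Eq.~\eqref{eq:noise}:
\begin{equation}
\|\bX-\hat\bX\|_2\le C\Big[\sigma+\min_{\ell,\ \bU\in\cU_\ell}
\big(\alpha D(\bX-\bU)+\beta\|\bU\|_\infty\big)\Big].
\label{eq:lib}
\end{equation}}%

The difficulty is that a fault near several of the random sensors could
corrupt the fit of the modes. A union bound over fault locations would bring
back $\log n$. The next lemma allows a union bound over the sensors instead.
Its proof uses a discrete form of Kac's second moment formula~\cite{kac}.

\head{Lemma 3.}{\em Suppose $e_1(S_0)\le\varepsilon<1$. Write $g_k=g_k^{S_0}$
and $\chi_a(i)=\max_kg_k(a)g_k(i)$. Then, for every bus $a$,
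\begin{equation}
\|\chi_a\|_1\le\varepsilon(1+4L),\qquad L=\lceil\log_2(1/\varepsilon)\rceil .
\end{equation}}%

\pf Write $\bG=\bG^{S_0}$. For $k\notin S_0$, Lemma 1(a,c,d) gives
$G_{il}\ge G_{ik}G_{kl}/z_k$. This is trivial for $k\in S_0$, so
\begin{equation}
g_l(i)\ge g_k(i)\,g_l(k)\qquad\mbox{for all $i,k,l$.}
\label{eq:path}
\end{equation}
For each $i$ choose a maximizer $k(i)$ in the definition of $\chi_a(i)$, and
set $w_k=\sum_{i:\,k(i)=k}\mu_ig_k(i)$. Then
\begin{equation}
\|\chi_a\|_1=\sum_kw_kg_k(a),\qquad\sum_kw_k\le1,\qquad
\sum_kw_kg_l(k)\le\|g_l\|_1\le\varepsilon,
\label{eq:w}
\end{equation}
where the last statement holds for every $l$ by Eq.~\eqref{eq:path}.

Fix $\tau>0$. Let $F=\{k:\tau/2<g_k(a)\le\tau\}$, which is disjoint from $S_0$,
and let $u=\sum_{k\in F}w_kg_k$. With $u^2$ the entrywise square,
\begin{equation}
2u(i)(\bB u)_i-(\bB u^2)_i
=(\bB\one)_i\,u(i)^2+\sum_jN_{ij}\big(u(i)-u(j)\big)^2\ge0 .
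\end{equation}
Since $u^2$ vanishes on $S_0$, we have $u^2=\bG\bB u^2$. For $k\notin S_0$ the
entry $(\bB u)_k$ is $w_k/z_k$ if $k\in F$ and zero otherwise. Using $\bG\ge0$
and Eq.~\eqref{eq:w},
\begin{equation}
u(a)^2\le2\sum_{k\in F}w_kg_k(a)u(k)
\le2\tau\sum_{l\in F}w_l\sum_{k}w_kg_l(k)
\le2\tau\varepsilon\sum_{l\in F}w_l\le4\varepsilon\,u(a).
\end{equation}
Hence $F$ contributes $u(a)\le4\varepsilon$ to $\|\chi_a\|_1$. Apply this with
$\tau=1,\frac12,\dots,2^{1-L}$. The remaining buses have
$g_k(a)\le2^{-L}\le\varepsilon$ and contribute at most $\varepsilon$. \done

\noindent{\em Proof of Theorem 3.} Let $\bR=\bI-\bH^{S_0}$, and let
$\|\bV\|_\nu^2=p^{-1}\sum_{j=1}^p|\bV_{i_j}|^2$ be the sampled norm.

{\em Step 1: unmodeled disturbances.} Condition on $i_j$. By Lemma 3 with
$\varepsilon=4/p$, the quantity $\sum_{j'\ne j}\chi_{i_j}(i_{j'})$ is a sum of
independent variables in $[0,1]$ with total mean at most $4(1+4L)$. Since
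$e^\xi\le1+2\xi$ on $[0,1]$, Markov's inequality shows that it exceeds
$8(1+4L)+\ln(2p/\delta)$ with probability at most $\delta/(2p)$. With
probability at least $1-\delta/2$ this happens for no $j$. Given any bus $k$,
choose $j$ to maximize $g_k(i_j)$. Then
\begin{equation}
p\|g_k\|_\nu^2\le\sum_{j'}g_k(i_j)g_k(i_{j'})
\le1+\sum_{j'\ne j}\chi_{i_j}(i_{j'})\le C\ln(p/\delta).
\end{equation}
Also $\|g_k\|_2^2\le\|g_k\|_1\le4/p$. By Eq.~\eqref{eq:pointwise},
\begin{equation}
\|\bR\bW\|_\nu+\|\bR\bW\|_2\le C\alpha D(\bW)\qquad\mbox{for all $\bW$.}
\label{eq:step1}
\end{equation}

{\em Step 2: library trajectories.} This step is a standard net argument. Fix
$\bV$ with $\|\bV\|_\infty\le1$. Since $e^{-\xi}\le1-\xi/2$ on $[0,1]$, we have
$\mathbb{E}\exp(-p\|\bV\|_\nu^2)\le\exp(-p\|\bV\|_2^2/2)$. Hence
$\|\bV\|_2^2\le2\|\bV\|_\nu^2+2t/p$ with probability at least $1-e^{-t}$.

Each space $\bR(\cU_\ell+\cU_{\ell'})$ has real dimension at most $4r$ and does
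not depend on the random buses. Its unit ball in $\|\cdot\|_\infty$ has a
$p^{-1/2}$-net with at most $(3\sqrt p)^{4r}$ points. Take
$t=4r\ln(3\sqrt p)+\ln(2K^2/\delta)\le Cp\beta^2$. With probability at least
$1-\delta/2$ the last inequality holds on all the nets. Replacing a point by a
nearest net point changes $\|\cdot\|_2$ and $\|\cdot\|_\nu$ by at most
$p^{-1/2}\le\beta$. By homogeneity and $\|\bR\bU\|_\infty\le2\|\bU\|_\infty$,
\begin{equation}
\|\bR\bU\|_2\le\sqrt2\,\|\bR\bU\|_\nu+C\beta\|\bU\|_\infty
\qquad\mbox{for all $\ell,\ell'$ and $\bU\in\cU_\ell+\cU_{\ell'}$.}
\label{eq:step2}
\end{equation}

{\em Step 3: combination.} Assume both events. Let $\bE=\bU+\bW$ with
$\bU\in\cU_\ell+\cU_{\ell'}$, and put $\eta=\max_{i\in S}|\bE_i|$. Lemma 1(b)
gives $\|\bH^{S_0}\bE\|_\infty\le\eta$, so $\|\bR\bE\|_\nu\le2\eta$. By
Eq.~\eqref{eq:step1}, $\|\bR\bU\|_\nu\le2\eta+C\alpha D(\bW)$. Write
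$\bE=\bH^{S_0}\bE+\bR\bU+\bR\bW$ and apply Eqs.~\eqref{eq:step1}
and~\eqref{eq:step2} to obtain
\begin{equation}
\|\bU+\bW\|_2\le C_0\big[\eta+\alpha D(\bW)+\beta\|\bU\|_\infty\big]
\label{eq:nsp}
\end{equation}
with an absolute constant $C_0$. Finally, every decomposition $\bX=\bU+\bW$
with $\bU\in\cU_\ell$ is feasible in Eq.~\eqref{eq:socp}, so its objective is
at least that of $(\hat\bU,\hat\bW)$. Applying Eq.~\eqref{eq:nsp} to
$(\bU-\hat\bU)+(\bW-\hat\bW)$, for which $\eta\le2\sigma$, proves
Eq.~\eqref{eq:lib}. \done

As in Theorem 2, classification from this estimate is correct whenever the
margin exceeds twice the right side of Eq.~\eqref{eq:lib}. If the library
happens to be incoherent, exact recovery is also available. Suppose
$\|\bU\|_\infty\le\kappa\|\bU\|_2$ on every $\cU_\ell+\cU_{\ell'}$ and
$C_0\beta\kappa<1$. Then Eq.~\eqref{eq:nsp} with $\bW=0$ shows that distinct
library trajectories produce distinct noise-free data.

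For general libraries the dependence on $D$, $r$ and $K$ is necessary, up to
logarithms of $p$. Theorem 1(c) covers the depth. The other two lower bounds
use $p$ sensors and constant profiles of unit peak. For the rank, let $r\le p$
and take $K=\lceil2p/r\rceil$ blocks of $r$ feeders, so that $n\le3p$. Let each
regime consist of the profiles supported on one block. Some block has at least
$r/2$ unmonitored buses, which forces an error of at least $\sqrt{r/(6p)}$.

For the number of regimes, take $2p$ feeders, an integer $1\le j\le p/2$ and
$K\ge2p\,3^j$. Let each regime be spanned by the indicator of an independent
random set of $j$ buses. Such a set avoids $p$ given sensors with probability
at least $3^{-j}$. The probability that some placement meets all $K$ sets is at
most $4^pe^{-2p}<1$. Some rank-one library therefore forces an error of at
least $\sqrt{j/(2p)}$ for every placement, and $j$ can be taken of order
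$\min\{p,\ln(K/p)\}$ when $K\ge6p$.

\section{Conclusions}

We have answered the question of Ramos and Kutz, which buses and how few, in
the worst case over all dominant networks. A weakest-first sweep places $p$
sensors that reconstruct every disturbance to RMS error $D/\sqrt{p+1}$, and
this value cannot be improved. The number of sensors needed to classify at
margin $\gamma$ is of order $D^2/\gamma^2$. A DMD library extends the guarantee
to wide-area oscillations while retaining it for faults absent from training.
None of these bounds grows with the grid.

The results have limits. They require phasor measurements and an admittance
matrix, whereas the method of Ref.~\cite{ramos} uses training data alone.
Dominance must be checked for a given system. The errors are weighted averages,
measured against the depth or the peak, so a disturbance confined to buses of
small total weight can be missed. The lower bounds show that this is
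unavoidable. No simulations were run, and we make no claim about accuracy on
the 68-bus benchmark, where the certificate $e_2(S)$ may be smaller than its
worst-case value. It remains open to find the exact constant for the mean
absolute error, which lies asymptotically between 1 and 4, and to remove the
randomness and the factors $\ln p$ from Theorem 3.

\end{document}
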